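\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\rr}{\mathbb{R}}

\title{On the free energy of the Brownian directed polymer:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Moriarty--O'Connell formula for the free energy density of the O'Connell--Yor polymer, by treating the partition function as the distribution function of a random measure.
\end{abstract}

\section{Introduction}

Take a sequence $B^{(1)},B^{(2)},\ldots$ of independent standard Brownian motions, and write $B_{(s,t)}=B_t-B_s$ for any process $B$. A path which jumps from level $i$ to level $i+1$ at time $s_i$, and ends on level $n$ at time $t$, has energy
\[
E_n(s,t)=B^{(1)}_{(0,s_1)}+B^{(2)}_{(s_1,s_2)}+\cdots+B^{(n)}_{(s_{n-1},t)} .
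\]
The polymer of O'Connell and Yor \cite{OY} has, at inverse temperature $\beta\in\rr$, the partition function
\[
Z_n(\beta)=\int_{0<s_1<\cdots<s_{n-1}<n}e^{\beta E_n(s,n)}\,ds_1\cdots ds_{n-1}.
\]
Let $\Psi=\Gamma'/\Gamma$, put $g(x)=\inf_{m>0}[mx-\Psi(m)]$ for $x>0$, and set
\begin{equation}\label{f}
f(\beta)=\begin{cases} g(\beta^2)-2\log|\beta|, & \beta\neq0,\\ 1, & \beta=0.\end{cases}
\end{equation}
In terms of convex duals, $g(x)=-(-\Psi)^*(-x)$. Moriarty and O'Connell \cite{MO}, confirming a conjecture from \cite{OY}, showed that $\frac1n\log Z_n(\beta)\to f(\beta)$ almost surely. Our purpose is to give a simpler proof of their theorem.

The argument in \cite{MO} starts from a result of \cite{OY}, which gives the growth rate of a partition function integrated over its endpoint. Most of the work goes into removing this integral. A limit is first constructed by Kingman's theorem, then shown to be continuous and locally uniform in the endpoint, and finally identified by a Chernoff bound. Janjigian \cite{J} points out a variational route to the formula, which also needs existence and continuity of the limit beforehand. Convergence in probability follows from the much finer fluctuation results of Sepp\"al\"ainen and Valk\'o \cite{SV} and of Borodin, Corwin and Ferrari \cite{BCF}. These rest on exit point estimates and on Fredholm determinant asymptotics, respectively.

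Our observation is that the integral need not be removed. Apart from one negligible factor, the point-to-point partition function is \emph{exactly} the distribution function of a random measure, and the quantity computed in \cite{OY} is \emph{exactly} the Laplace transform of that measure. The Chernoff bound then gives the existence and the value of the limit together. We need no subadditivity, no Gaussian concentration and no prior regularity of the limit. We also prove the result needed from \cite{OY}, so that nothing about the model is quoted. The most advanced tools are It\^o's formula and Girsanov's theorem, each used once.

Section \ref{frame} introduces the measure, states the results and records the origin of each ingredient. Section \ref{proofs} contains the whole proof. Section \ref{zero}, which is not needed for the main theorem, derives the zero-temperature constant.

\section{Brownian queues and a random measure}\label{frame}

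Throughout, $G$ denotes a gamma variable with density $u^{m-1}e^{-u}/\Gamma(m)$, where $m>0$, and $=_d$ denotes equality in law. Recall that
\[
\Psi(m)=\mathbb{E}\log G\le\log m,\qquad \Psi'(m)=\sum_{k\ge0}(m+k)^{-2}.
\]
In particular $\Psi'$ is continuous and takes every positive value. Also $g$ is finite and concave, hence continuous, on $(0,\infty)$.

The energy $E_n(s,t)$ depends on $t$ only through the term $B^{(n)}_t$. With the convention $s_0=0$, what remains is
\[
H_n(s)=E_n(s,t)-B^{(n)}_t=\sum_{i=1}^{n-1}B^{(i)}_{(s_{i-1},s_i)}-B^{(n)}_{s_{n-1}} .
\]
For $n\ge2$, take the measure $e^{H_n(s)}ds$ on $\{0<s_1<\cdots<s_{n-1}<\infty\}$, and let $\mu_n$ be its image under $s\mapsto s_{n-1}$. Let $\mu_1$ be the unit mass at $0$. Then
\begin{equation}\label{key}
\int_{0<s_1<\cdots<s_{n-1}<t}e^{E_n(s,t)}\,ds=e^{B^{(n)}_t}\,\mu_n[0,t],
\end{equation}
and the Laplace transform of $\mu_n$ is
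\begin{equation}\label{xi}
\Xi_n(m)=\int e^{-mt}\mu_n(dt)=\int_{0<s_1<\cdots<s_{n-1}<\infty}e^{H_n(s)-ms_{n-1}}\,ds .
\end{equation}
The variables in \eqref{xi} can be integrated out one at a time, by the following identity.

\begin{theorem}\label{burke}
Let $m>0$, let $B,C$ be standard Brownian motions, and suppose that $B,C,G$ are independent. Then, as continuous processes indexed by $t\ge0$,
\[
\int_t^\infty e^{B_{(t,s)}+C_s-ms}\,ds\;=_d\;G^{-1}e^{C_t-mt}.
\]
\end{theorem}

\begin{theorem}\label{product}
Fix $m>0$. For each $n\ge1$ we have $\Xi_n(m)=_d(G_1\cdots G_{n-1})^{-1}$, where the $G_i$ are independent copies of $G$. Moreover, $\frac1n\log\Xi_n(m)\to-\Psi(m)$ almost surely.
\end{theorem}

Both statements are known. Theorem \ref{burke} at $t=0$ is Dufresne's identity \cite{D}. The identity for processes is a form of the output theorem for the generalised Brownian queue, obtained in \cite{OY} from work of Matsumoto and Yor \cite{MY}. Theorem \ref{product} is the corresponding result of \cite{OY} for queues in tandem. We prove Theorem \ref{burke} by time reversal, a method due to Reich \cite{R} and applied to Brownian queues by Harrison and Williams \cite{HW}; see also \cite{OY}. The diffusion we reverse is the one used in a standard proof of Dufresne's identity (see \cite[Section 5]{C}). A different approach to the Brownian law of the output, by Gaussian integration by parts, is given in \cite{RSZZ}.

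Theorem \ref{product} and Markov's inequality bound the growth rate of $\mu_n[0,nx]$ by $g(x)$. Since $\Psi$ is differentiable, this bound is sharp. That is the content of Lemma \ref{tauber} below, a simple case of the G\"artner--Ellis argument \cite[Section 2.3]{DZ}; the same Chernoff estimate is applied to the Kac density in \cite{MO}. The factorisation \eqref{key} has also appeared before, as a source of monotonicity inequalities, in \cite[Section 2.1]{J} and implicitly in \cite{MO}. What we add is to use it as an identity for the measure in Theorem \ref{product}, so that Lemma \ref{tauber} applies directly to $Z_n(\beta)$. This yields the main theorem of \cite{MO}, which we state with one null set for all $\beta$.

\begin{theorem}\label{main}
With probability one,
\[
\lim_{n\to\infty}\frac1n\log Z_n(\beta)=f(\beta)\qquad\text{for every }\beta\in\rr,
\]
where $f$ is given by \eqref{f}.
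\end{theorem}

\section{Proofs}\label{proofs}

Fix $m>0$. The density of $-\log G$ and its logarithmic derivative are
\[
\pi(a)=\frac{\exp(-ma-e^{-a})}{\Gamma(m)},\qquad b(a)=\frac{\pi'(a)}{\pi(a)}=e^{-a}-m .
\]
Let $X$ be a Brownian motion with variance $2t$ at time $t$, independent of $G$, and put
\[
r_t=X_t-mt+\log\Big(G^{-1}+\int_0^te^{ms-X_s}\,ds\Big),\qquad t\ge0 .
\]
Then $r_0=-\log G$, and differentiating the logarithm shows that
\begin{equation}\label{X}
X_t=r_t-r_0-\int_0^tb(r_s)\,ds .
\end{equation}
Thus $r$ is a Langevin diffusion started from $\pi$. Such diffusions are well known to be reversible, and we recall why.

\begin{lemma}\label{rev}
For each $T>0$, $(r_{T-t})_{0\le t\le T}=_d(r_t)_{0\le t\le T}$. In particular $r_T=_dr_0$.
\end{lemma}

\begin{proof}
Let $P_a$ be the law of $a+X$ on $C[0,T]$. The measure $\int_\rr P_a\,da$ is invariant under time reversal, because the Gaussian kernel is symmetric. By \eqref{X} and Girsanov's theorem, the law of $r$ has density
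\[
\pi(w_0)\exp\Big\{\frac12\int_0^Tb(w_t)\,dw_t-\frac14\int_0^Tb(w_t)^2\,dt\Big\}
\]
with respect to it. (Apply the theorem on the paths which stay in $(-K,K)$, where $b$ is bounded and Lipschitz. These sets exhaust $C[0,T]$ as $K\to\infty$.) It\^o's formula gives $d\log\pi(w_t)=b(w_t)\,dw_t+b'(w_t)\,dt$, so the density equals
\[
\sqrt{\pi(w_0)\pi(w_T)}\,\exp\Big\{-\int_0^T\Big(\frac{b'(w_t)}2+\frac{b(w_t)^2}4\Big)dt\Big\}.
\]
This too is invariant under time reversal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{burke}]
Define
\begin{equation}\label{Y}
Y_t=r_0-r_t-\int_0^tb(r_s)\,ds .
\end{equation}
Replacing $r$ by $r_{T-\cdot}$ on the right of \eqref{X} produces $Y_T-Y_{T-t}$. By Lemma \ref{rev}, this process has the law of $X$ on $[0,T]$. Reversing the increments of a Brownian motion preserves its law, and $T$ is arbitrary, so $Y=_dX$.

Let $U_t=\exp(r_t+Y_t-mt)$. By \eqref{Y}, $\log U_t=r_0-\int_0^te^{-r_s}ds$, and hence
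\[
U_t'=-e^{-r_t}U_t=-e^{Y_t-mt}.
\]
As $t\to\infty$, the law of $r_t$ is fixed and $Y_t-mt\to-\infty$. So $U_t\to0$ in probability, and then almost surely because $U$ decreases. Therefore $U_t=\int_t^\infty e^{Y_s-ms}ds$. On the other hand, \eqref{X} and \eqref{Y} give $r_t=r_0+(X_t-Y_t)/2$. Substituting this in the definition of $U$, we obtain
\begin{equation}\label{path}
\int_t^\infty e^{Y_s-ms}\,ds=G^{-1}e^{(X_t+Y_t)/2-mt}\qquad\text{for all }t\ge0 .
\end{equation}

Now let $D$ be a copy of $X$ independent of $(G,X)$, and hence of $Y$. Then $B=(Y-D)/2$ and $C=(Y+D)/2$ are independent standard Brownian motions with sum $Y$. Multiplying \eqref{path} by $e^{-B_t}$ gives
\[
\int_t^\infty e^{B_{(t,s)}+C_s-ms}\,ds=G^{-1}e^{(X_t+D_t)/2-mt},
\]
and $(X+D)/2$ is a standard Brownian motion independent of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
We have $\Xi_1(m)=1$. For $n\ge2$, put
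\[
J(t)=\int_t^\infty\exp\big\{B^{(n-1)}_{(t,s)}-B^{(n)}_s-ms\big\}\,ds .
\]
Integrating first over $s_{n-1}$ in \eqref{xi}, we find
\[
\Xi_n(m)=\int_{0<s_1<\cdots<s_{n-2}<\infty}\exp\Big\{\sum_{i=1}^{n-2}B^{(i)}_{(s_{i-1},s_i)}\Big\}\,J(s_{n-2})\,ds ,
\]
which for $n=2$ means $J(0)$. The process $J$ is independent of $B^{(1)},\ldots,B^{(n-2)}$. By Theorem \ref{burke}, the law of the integral is therefore unchanged if we replace $J(t)$ by $G^{-1}\exp\{-B^{(n-1)}_t-mt\}$, with $G$ independent of all the $B^{(i)}$. The integral then becomes $G^{-1}\Xi_{n-1}(m)$, and the first claim follows by induction.

Thus $\log\Xi_n(m)+(n-1)\Psi(m)$ is distributed as a sum of $n-1$ centred i.i.d.\ variables with finite fourth moment, so its own fourth moment is $O(n^2)$. Its modulus exceeds $\epsilon n$ with probability $O(n^{-2})$ for each $\epsilon>0$, and the Borel--Cantelli lemma gives the second claim.
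\end{proof}

The remaining lemma is deterministic.

\begin{lemma}\label{tauber}
Let $\mu_n$ be measures on $[0,\infty)$ whose Laplace transforms satisfy $\frac1n\log\Xi_n(m)\to-\Psi(m)$ for every rational $m>0$. Then $\frac1n\log\mu_n[0,nx]\to g(x)$ for every $x>0$.
\end{lemma}

\begin{proof}
Markov's inequality gives
\begin{equation}\label{markov}
\mu_n[0,nx]\le e^{mnx}\,\Xi_n(m).
\end{equation}
Optimising over rational $m$ yields $\limsup\frac1n\log\mu_n[0,nx]\le g(x)$.

For the lower bound, let $0<y<x$. Choose a rational $m>0$ with $y<\Psi'(m)<x$, and then a rational $\delta\in(0,m)$ so small that
\begin{equation}\label{delta}
\delta y-\Psi(m+\delta)<-\Psi(m),\qquad -\delta x-\Psi(m-\delta)<-\Psi(m).
\end{equation}
Splitting $\int e^{-mt}\mu_n(dt)$ over $[0,ny)$, $[ny,nx]$ and $(nx,\infty)$ gives
\[
\Xi_n(m)\le e^{\delta ny}\,\Xi_n(m+\delta)+e^{-mny}\mu_n[0,nx]+e^{-\delta nx}\,\Xi_n(m-\delta).
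\]
By \eqref{delta}, the first and third terms are $o(\Xi_n(m))$. So $\mu_n[0,nx]\ge\frac12e^{mny}\,\Xi_n(m)$ for large $n$, and
\[
\liminf_{n\to\infty}\frac1n\log\mu_n[0,nx]\ge my-\Psi(m)\ge g(y).
\]
Let $y\uparrow x$ and use the continuity of $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $Z_n(0)=n^{n-1}/(n-1)!$, the case $\beta=0$ is Stirling's formula. Fix $\beta\ne0$, and let $\mu^\beta_n$ be the measure $\mu_n$ built from the independent standard Brownian motions $t\mapsto\beta B^{(i)}_{t/\beta^2}$. Scaling time by $\beta^2$ and using \eqref{key}, we get
\begin{equation}\label{scale}
\log Z_n(\beta)=\log\mu^\beta_n[0,n\beta^2]-2(n-1)\log|\beta|+\beta B^{(n)}_n .
\end{equation}
Theorem \ref{product} shows that the measures $\mu_n^\beta$ almost surely satisfy the hypothesis of Lemma \ref{tauber}. Also $B^{(n)}_n/n\to0$ almost surely, by the Borel--Cantelli lemma. Hence $\frac1n\log Z_n(\beta)\to g(\beta^2)-2\log|\beta|$ almost surely.

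It remains to choose one null set. Almost surely, the convergence holds at all rational $\beta$. The functions $\frac1n\log Z_n$ are convex, by H\"older's inequality. Finite convex functions on $\rr$ which have finite limits on a dense set converge everywhere, to a continuous function \cite[Theorem 10.8]{Ro}. This limit agrees with $f$ on the rationals, and therefore everywhere, since $f$ is continuous away from $0$.
\end{proof}

\section{The Brownian directed percolation constant}\label{zero}

Let $L_n$ be the maximum of $E_n(s,n)$ over $0\le s_1\le\cdots\le s_{n-1}\le n$. The following limit was proved in \cite{HMO}, and its lower bound was recovered from the free energy in \cite{MO}. We repeat that deduction, and note that \eqref{markov} supplies the upper bound.

\begin{corollary}
Almost surely, $L_n/n\to2$.
\end{corollary}

\begin{proof}
Let $\beta>1$. Since $\Psi(m)=\Psi(m+1)-1/m\le m-1/m$, we have $g(\beta^2)\ge2\sqrt{\beta^2-1}$. The inequality $Z_n(\beta)\le e^{\beta L_n}Z_n(0)$ and Theorem \ref{main} give $\liminf L_n/n\ge(f(\beta)-1)/\beta$. Letting $\beta\to\infty$, we obtain $\liminf L_n/n\ge2$.

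For the upper bound, fix $n$ and take $m=1/\beta$. By \eqref{markov} and Theorem \ref{product},
\[
\beta^{-1}\log\mu_n^\beta[0,n\beta^2]\quad\text{is stochastically dominated by}\quad n-\sum_{i=1}^{n-1}m\log G_i .
\]
Let $\beta\to\infty$. By \eqref{scale} and Laplace's method, the variable on the left tends to $L_n-B^{(n)}_n$. The density of $-m\log G$ is $\exp(-a-e^{-a/m})/\Gamma(m+1)$, which tends almost everywhere to the standard exponential density. Hence $L_n-B^{(n)}_n-n$ is stochastically dominated by a sum of $n-1$ independent standard exponential variables. The fourth moment bound and the Borel--Cantelli lemma now give $\limsup L_n/n\le2$ almost surely.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCF}
A.~Borodin, I.~Corwin and P.~Ferrari.
Free energy fluctuations for directed polymers in random media in $1+1$ dimension.
\emph{Comm. Pure Appl. Math.}, 67:1129--1214, 2014.

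\bibitem{C}
R.~Chhaibi.
Beta-gamma algebra identities and Lie-theoretic exponential functionals of Brownian motion.
arXiv:1404.7029, 2014.

\bibitem{DZ}
A.~Dembo and O.~Zeitouni.
\emph{Large Deviations Techniques and Applications}.
Springer, second edition, 1998.

\bibitem{D}
D.~Dufresne.
The distribution of a perpetuity, with applications to risk theory and pension funding.
\emph{Scand. Actuar. J.}, pages 39--79, 1990.

\bibitem{HMO}
B.~M. Hambly, J.~B. Martin and N.~O'Connell.
Concentration results for a Brownian directed percolation problem.
\emph{Stochastic Process. Appl.}, 102:207--220, 2002.

\bibitem{HW}
J.~M. Harrison and R.~J. Williams.
On the quasireversibility of a multiclass Brownian service station.
\emph{Ann. Probab.}, 18:1249--1268, 1990.

\bibitem{J}
C.~Janjigian.
Large deviations of the free energy in the O'Connell--Yor polymer.
\emph{J. Stat. Phys.}, 160:1054--1080, 2015. arXiv:1412.0770.

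\bibitem{MY}
H.~Matsumoto and M.~Yor.
A relationship between Brownian motions with opposite drifts via certain enlargements of the Brownian filtration.
\emph{Osaka J. Math.}, 38:383--398, 2001.

\bibitem{MO}
J.~Moriarty and N.~O'Connell.
On the free energy of a directed polymer in a Brownian environment.
\emph{Markov Process. Related Fields}, 13:251--266, 2007. arXiv:math/0606296.

\bibitem{OY}
N.~O'Connell and M.~Yor.
Brownian analogues of Burke's theorem.
\emph{Stochastic Process. Appl.}, 96:285--304, 2001.

\bibitem{RSZZ}
F.~Rassoul-Agha, X.~Shen, R.~Zhang and G.~Zheng.
Coalescence and fluctuations of O'Connell--Yor polymers via the free-energy correlation profile.
arXiv:2609.02064, 2026.

\bibitem{R}
E.~Reich.
Waiting times when queues are in tandem.
\emph{Ann. Math. Statist.}, 28:768--773, 1957.

\bibitem{Ro}
R.~T. Rockafellar.
\emph{Convex Analysis}.
Princeton University Press, 1970.

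\bibitem{SV}
T.~Sepp\"al\"ainen and B.~Valk\'o.
Bounds for scaling exponents for a $1+1$ dimensional directed polymer in a Brownian environment.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 7:451--476, 2010.

\end{thebibliography}
\end{document}
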